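# Spectral stability and oscillatory instability of gap solitary waves for arbitrary self-phase modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linearization of the optical coupled mode equations about a gap soliton is reduced to two coupled Klein–Gordon equations. The zeros of the associated Evans function are then counted exactly, without numerical computation and without assuming that the model is nearly integrable. For every positive self-phase modulation coefficient, all standing gap solitons with frequency $0\le\Omega<1$ are proved to be spectrally stable. They have exactly one pair of internal modes and no eigenvalues or resonances in the continuous spectrum. These properties persist at small velocities. For every such coefficient, an oscillatory instability is proved to arise at a frequency in $(-1/3,0)$, through a collision of eigenvalues strictly inside the spectral gap. The main tool is a quadratic form which is monotone along solutions of the spectral problem.

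## 1 Introduction

An optical fibre with a periodic refractive index reflects weak light whose frequency lies in a Bragg gap. Intense light of the same frequency can form a localized pulse, called a gap soliton [13]. The standard description is the coupled mode model

$$
\begin{aligned}
i(u_t+u_x)+v+(|v|^2+\rho|u|^2)u&=0,\\
i(v_t-v_x)+u+(|u|^2+\rho|v|^2)v&=0 .
\end{aligned}\tag{1.1}
$$

Here $\rho$ is the ratio of self-phase to cross-phase modulation. Kerr media have $\rho=1/2$, and $\rho=0$ gives the integrable massive Thirring model. Aceves & Wabnitz [1] found explicit solitons for every frequency $\Omega=\cos\theta$, $0<\theta<\pi$, and every velocity $|V|<1$.

Their stability is hard to decide, because the energy is indefinite. The continuous spectrum of the linearization has overlapping branches of opposite energy sign, and unstable eigenvalues may emerge anywhere on the overlap.

For $\rho=0$, Kaup & Lakoba [16] solved the linearized problem. Orbital stability was proved by Pelinovsky & Shimabukuro [19] and by Contreras, Pelinovsky & Shimabukuro [10].

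For $\rho>0$, Malomed & Tasgal [17] used a variational approximation. Barashenkov, Pelinovsky & Zemlyanaya [4] combined perturbation theory with numerics; see also [5, 12]. They found that low intensity solitons are stable and carry an internal mode. Slightly beyond $\theta=\pi/2$ this mode resonates with the radiation and an oscillatory instability appears. Kapitula & Sandstede [15] gave a rigorous analysis of such edge bifurcations for small perturbations of the Thirring model. Derks & Gottwald [11] computed the Evans function using exterior algebra, and counted unstable eigenvalues at selected parameter values by its winding number. Chugunova & Pelinovsky [9] block-diagonalized the problem for standing waves and computed the spectrum.

We know of no earlier proof of this picture at a prescribed value such as $\rho=1/2$. Recent work concerns other Dirac nonlinearities. For the Soler model there are partial spectral results [2] and, in the cubic case, a complete description at small amplitude [7]. Thirring models of general power are studied numerically in [14].

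In this paper the count made numerically in [11] is carried out analytically for standing waves and all $\rho>0$. Theorem 1 gives the whole spectrum for $0<\theta\le\pi/2$. Theorem 2 proves an oscillatory instability and bounds its location. Together they show that $(0,\pi/2]$ is the largest interval starting at $\theta=0$ on which standing solitons are stable for every $\rho$.

Several ingredients have precedents. The exterior algebra formulation follows [3, 11], and parity splittings for Dirac solitons appear in [6]. Simplifying a linearization by a differential transformation is familiar for the nonlinear Schrödinger equation [8], and Schrödinger operators similar to ours occur in [19]. The monotone form of Section 2.5 is an indefinite, two-component version of the Sonin–Pólya function [20, §7.31].

## 2 A reduced Evans function for the coupled mode model

### 2.1 The solitary waves

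Put $V=\tanh y$, $X=x\cosh y-t\sinh y$ and $T=t\cosh y-x\sinh y$. Define

$$
s=\sin\theta,\qquad \alpha^2=\frac1{1+\rho\cosh 2y},\qquad
\varepsilon=\alpha^2\rho\cosh 2y,\qquad \kappa=\alpha^2\rho\sinh 2y .
$$

Standing waves have $\kappa=0$ and $\varepsilon=\rho/(1+\rho)$. We include $\varepsilon=1$, written $\rho=\infty$, which after rescaling is the model without cross-phase modulation.

The functions

$$
\gamma=\arctan\Big(\tan\frac\theta2\,\tanh sX\Big),\qquad
n=2\gamma'=\frac{2s^2}{\cosh 2sX+\Omega},\qquad b=n+2\Omega
$$

satisfy

$$
b=2\cos2\gamma,\qquad n'=-2n\sin 2\gamma. \tag{2.1}
$$

The soliton of [1] is

$$
u=\alpha e^{y/2}\sqrt n\,e^{i\gamma}e^{i(2\kappa\gamma-\Omega T)},\qquad
v=-\alpha e^{-y/2}\sqrt n\,e^{-i\gamma}e^{i(2\kappa\gamma-\Omega T)} .
$$

### 2.2 The linearized problem and its reduction

Multiply $u$ by $1+p+q$ and $v$ by $1+p-q$. The sum and difference of the linearized equations give

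$$
\begin{aligned}
i(p_T+q_X-2q\sin2\gamma)+2n\,\Re(p+\kappa q)&=0,\\
i(q_T+p_X)+bq+2n\,\Re\big(\kappa p+(2\varepsilon-1)q\big)&=0.
\end{aligned}
$$

From now on we write $x$ for $X$. Let $\sqrt n\,p=P_1+iP_2$, $\sqrt n\,q=Q_1+iQ_2$, and

$$
B=\partial_x+\sin2\gamma,\qquad B^*=-\partial_x+\sin 2\gamma .
$$

As in [4, 11], we complexify and look for solutions proportional to $e^{\lambda T}$. This gives the spectral problem in $L^2(\mathbb R,\mathbb C^4)$:

$$
\begin{aligned}
\lambda P_1&=B^*Q_1, &\qquad \lambda P_2&=B^*Q_2+2n(P_1+\kappa Q_1),\\
\lambda Q_1&=-BP_1-bQ_2, &\lambda Q_2&=-BP_2+\big(b+(4\varepsilon-2)n\big)Q_1+2\kappa nP_1 .
\end{aligned}\tag{2.2}
$$

The soliton is *spectrally stable* if the spectrum lies on the imaginary axis. Set $\lambda=-i\omega$. The essential spectrum corresponds to

$$
\Sigma=\{\omega\in\mathbb R:\ |\omega|\ge 1-|\Omega|\},
$$

and the spectrum in $\mathcal D=\mathbb C\setminus\Sigma$ consists of eigenvalues. Define

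$$
H=B^*B=-\partial_x^2+s^2-2\Omega n-\tfrac34n^2 .
$$

This operator is nonnegative, and its kernel is spanned by $\sqrt n$.

**Lemma 1.** *For $\omega\ne0$, the substitution $f=Q_1$, $g=-(\lambda Q_2+nQ_1)/\omega$ maps the solutions of (2.2) bijectively onto those of*

$$
(H-\omega^2)f=\omega b\,g,\qquad
(H-\omega^2)g=\omega(b+4\varepsilon n)f+4i\kappa nB^*f. \tag{2.3}
$$

*The induced map $(P_1,P_2,Q_1,Q_2)\mapsto(f,g,f',g')$ and its inverse are bounded uniformly in $x$.*

*Proof.* From (2.1) we obtain the operator identities

$$
BB^*=H+nb,\qquad Bn=-nB^*,\qquad B^*n=n(2B^*+B).
$$

Eliminating $P_1$ from the left column of (2.2) gives $(H+\lambda^2)Q_1=-b(\lambda Q_2+nQ_1)$. This is the first equation. Eliminating $P_2$ from the right column, and using $\lambda P_1=B^*Q_1$, gives

$$
(H+\lambda^2)Q_2=-nbQ_2+2nB^*P_1+4\kappa nB^*Q_1+\lambda\big(b+(4\varepsilon-2)n\big)Q_1 .
$$

Since $H(nQ_1)=-\lambda B^*(nP_1)$, we also have

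$$
(H+\lambda^2)(nQ_1)=\lambda n\,(-2B^*P_1+2\lambda Q_1+bQ_2).
$$

Adding $\lambda$ times the former identity to the latter gives the second equation.

Finally, the map $(Q_1,P_1,Q_2,P_2)\mapsto(f,f',g,g')$ is triangular, with bounded entries and a constant nonzero diagonal. ∎

In the variables $f_\pm=(f\pm g)/2$, system (2.3) becomes

$$
L_\pm f_\pm=\pm2n(\varepsilon\omega+i\kappa B^*)f,\qquad f=f_++f_-, \tag{2.4}
$$

where

$$
L_\pm=H-\omega^2\mp\omega b=\mathcal L-k_\pm^2+(1-\Omega\mp\omega)n, \tag{2.5}
$$

$$
\mathcal L=-\partial_x^2-\tfrac34n^2-(1+\Omega)n,\qquad k_\pm^2=(\omega\pm\Omega)^2-1 .
$$

In the integrable case $\varepsilon=\kappa=0$ the two equations decouple.

### 2.3 Behaviour at infinity and the Evans function

On $\mathcal D$ choose $\Im k_\pm>0$, and on $\Sigma$ take limits from $\Im\omega>0$. Write $Y=(f_+,f_-)$ and $K=\operatorname{diag}(k_+,k_-)$. Then (2.4) is a first order system for $(Y,Y')$, whose matrix $A=A_\infty+O(e^{-2s|x|})$ has zero trace.

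By the conjugation lemma [18], such a system has on each half-line a fundamental matrix $(I+O(e^{-c|x|}))e^{A_\infty x}$ with $c>0$. Call a solution *outgoing* at $\pm\infty$ if $Y'\mp iKY\to0$ there. The outgoing solutions at each end form a plane, spanned by solutions

$$
e^{ik_+|x|}(e_1+o(1)),\qquad e^{ik_-|x|}(e_2+o(1)).
$$

The errors and their derivatives decay exponentially. For $\omega\in\mathcal D$, outgoing means exponentially decaying.

Let $\mathbf U^\pm(x,\omega)\in\bigwedge^2\mathbb C^4$ be the wedge product of the vectors $(Y,Y')$ for these two solutions at $\pm\infty$. The Evans function is

$$
E(\omega)=\mathbf U^-\wedge\mathbf U^+\in\textstyle\bigwedge^4\mathbb C^4\cong\mathbb C .
$$

The number $i(k_++k_-)$ is an eigenvalue of smallest real part of the matrix induced by $A_\infty$ on $\bigwedge^2\mathbb C^4$. Hence $e^{-i(k_++k_-)x}\mathbf U^+$ solves a Volterra equation on $[x,\infty)$ whose kernel is bounded by $C(1+t-x)^5e^{-2st}$, locally uniformly in all parameters. The same applies to $\mathbf U^-$. By successive approximation, $\mathbf U^\pm(0,\omega)$ and $E$ are analytic in $\mathcal D$ and jointly continuous in $(\omega,\theta,\varepsilon,\kappa)$ for $\Im\omega\ge0$.

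We use four properties of $E$.

1. $E(\omega)=0$ exactly when a nontrivial solution is outgoing at both ends. The zeros in $\mathcal D\setminus\{0\}$ are therefore the nonzero isolated eigenvalues of (2.2). Every embedded eigenvalue is a zero on $\Sigma$. Other zeros on $\Sigma$ are called *resonances*.

2. The zeros and their multiplicities are invariant under $\omega\mapsto-\bar\omega$ and, in $\mathcal D$, under $\omega\mapsto\bar\omega$. The corresponding maps of solutions are $(f,g)\mapsto(\bar f,-\bar g)$ and $(f,g)(x)\mapsto(\bar f,\bar g)(-x)$.

3. At $\omega=0$, both $(f,g)=(0,\sqrt n)$ and $(\sqrt n,4i\kappa\gamma\sqrt n)$ solve (2.3). The two outgoing planes coincide, so $E$ vanishes at least to second order.

4. For $\kappa=0$ the system is invariant under $x\mapsto-x$. If $\mathbf Y$ is the $2\times2$ matrix formed by the two solutions at $+\infty$, then
$$
E=4E_oE_e,\qquad E_o=\det\mathbf Y(0),\qquad E_e=\det\mathbf Y'(0).
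$$
The factors are coordinates of $\mathbf U^+(0,\omega)$ and share property 2. They detect odd and even outgoing solutions, respectively. By property 3, $E_o(0)\neq0$ and $E_e$ has at least a double zero at $0$.

**Lemma 2.** *The set of $(\theta,\varepsilon,\kappa)$ for which $E$ has no zero on $\Sigma$ is open. On this set the number of zeros in $\mathcal D$, counted with multiplicity, is finite and locally constant. For $\kappa=0$ the same holds for the numbers of zeros of $E_o$ and $E_e$.*

*Proof.* We first exclude zeros with $\Im\omega\ge0$ and $|\omega|$ large, locally uniformly in the parameters. In this region $K=\omega I+O(1)$. The variables $Z_{1,2}=Y\pm(iK)^{-1}Y'$ satisfy

$$
Z_1'=iKZ_1+C_{11}Z_1+C_{12}Z_2,\qquad Z_2'=-iKZ_2+C_{21}Z_1+C_{22}Z_2,
$$

with $|C_{jl}|+|C_{jl}'|\le Cn$. Put

$$
W_1=Z_1+\frac{C_{12}Z_2}{2i\omega},\qquad W_2=Z_2-\frac{C_{21}Z_1}{2i\omega}.
$$

Then

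$$
W_1'=(iK+C_{11})W_1+O(n|W|/|\omega|),\qquad W_2'=(-iK+C_{22})W_2+O(n|W|/|\omega|).
$$

A solution outgoing at both ends is bounded, with $W_1(-\infty)=0$ and $W_2(+\infty)=0$. Integrate the first equation forwards and the second backwards. Since $\Im k_\pm\ge0$, Gronwall's inequality gives $\|W\|_\infty\le C|\omega|^{-1}\|W\|_\infty$. Thus $W=0$ for large $|\omega|$.

If $E\ne0$ on $\Sigma$, its zeros therefore lie in a compact subset of $\mathcal D$ and are finite in number. Enclose them in small discs. By joint continuity and property 2, nearby parameters give no zeros outside these discs. Rouché's theorem applies inside them. ∎

### 2.4 Two scalar problems

For real $\omega>0$ define

$$
h_0=\Big(1+\frac n{2\omega}\Big)^{1/2},\qquad \xi(x)=\int_0^xh_0^{-2}.
$$

From (2.1) we have $n'^2=n^2(4s^2-4\Omega n-n^2)$ and $n''=4s^2n-6\Omega n^2-2n^3$. Substituting these gives the Ermakov-type identity

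$$
L_-h_0=-k_-^2h_0^{-3}. \tag{2.6}
$$

Consequently

$$
L_-(h_0w)=h_0^{-3}\big(-w_{\xi\xi}-k_-^2w\big). \tag{2.7}
$$

In particular $L_-$ is positive definite when $k_-^2<0$.

Next consider $\mathcal Lw=\tau nw$ in the space $\mathcal H=\{w:w'\in L^2(\mathbb R)\}$, with squared norm $\int(w'^2+nw^2)$. Compactly supported functions are dense in $\mathcal H$, and $\mathcal H$ embeds compactly in $L^2(n\,dx)$. The eigenvalues $\tau_0<\tau_1<\cdots$ thus obey the min-max principle. The eigenfunctions are bounded and have exponentially decaying derivatives. By Sturm's theorem the $j$-th one has exactly $j$ zeros.

**Lemma 3.** *We have $\tau_0=-2$, $\tau_1=0$ and $\tau_2>2(1+\Omega)$.*

*Proof.* For a function of $\gamma$,

$$
n^{-1}\mathcal Lw=-\tfrac n4(w_{\gamma\gamma}+3w)+w_\gamma\sin2\gamma-(1+\Omega)w,\qquad n=4\cos^2\gamma-2(1+\Omega).
$$

It follows that

$$
\mathcal L\cos\gamma=-2n\cos\gamma,\qquad \mathcal L\sin\gamma=0,\qquad
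\mathcal L\sec\gamma=n\big((1+\Omega)\sec^3\gamma-4\cos\gamma\big). \tag{2.8}
$$

The first two identities give $\tau_0$ and $\tau_1$.

The next eigenfunction $w$ is even and has one positive zero $x_*$. Testing its equation against $\cos\gamma$ and $\sec\gamma$ gives

$$
\int_0^\infty nw\cos\gamma=0,\qquad \int_0^\infty\chi\, nw\cos\gamma=0,\qquad \chi=(1+\Omega)\sec^4\gamma-\tau_2\sec^2\gamma .
$$

If $\tau_2\le2(1+\Omega)$, then $\chi$ is strictly increasing for $x>0$. The function $(\chi-\chi(x_*))nw\cos\gamma$ then has one sign and zero integral, which is impossible. ∎

### 2.5 Monotone quadratic forms

In this subsection $\kappa=0$, the numbers $\varepsilon,\Omega,\omega$ are positive, and $x\ge0$. Then $b$ is positive and strictly decreasing, and

$$
m=1+4\varepsilon n/b
$$

decreases strictly to $1$.

Given a positive function $h$, define $\sigma(x)$ and $\beta(x)$ by

$$
(H-\omega^2+\sigma\omega b)h=0,\qquad \beta=\omega bh^4. \tag{2.9}
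$$

Let $F=f/h$ and $G=g/h$, and let a dot denote $h^2\partial_x$. System (2.3) becomes

$$
\ddot F=-\beta(G+\sigma F),\qquad \ddot G=-\beta(mF+\sigma G). \tag{2.10}
$$

For real solutions put

$$
\mathcal C=2\dot F\dot G+\beta(G+\sigma F)^2,\qquad \mathcal E=\mathcal C+\beta(m-\sigma^2)F^2. \tag{2.11}
$$

The form $\mathcal E$ will always be taken with $h=h_0$. In that case (2.6) gives $\sigma=1+k_-^2/\beta$, so

$$
\mathcal E=2\dot F\dot G+2k_-^2FG+\beta(F+G)^2+4\varepsilon\omega nh_0^4F^2 .
$$

By (2.10), only the derivatives of the coefficients contribute to $\mathcal E'$. Since $n$, $b$ and $h_0$ are positive and decreasing,

$$
\mathcal E'=\beta'(F+G)^2+4\varepsilon\omega(nh_0^4)'F^2\le0. \tag{2.12}
$$

For bounded solutions, the relation $k_+^2=k_-^2+4\Omega\omega$ gives

$$
\mathcal E=2(f_+'^2+k_+^2f_+^2)-2(f_-'^2+k_-^2f_-^2)+o(1),\qquad x\to\infty. \tag{2.13}
$$

The form $\mathcal C$ is useful when $\sigma$ is constant.

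**Lemma 4.** *Let $I=[0,x_0]$ or $I=[0,\infty)$. Let $\sigma>0$ be a constant with $\sigma^2\le m$ on $I$ and $\sigma^2<m(0)$. Suppose that $h$ solves (2.9), with $h>0$ and $h'\le0$ on $I$. Then (2.3) has a real solution of each parity for which $\mathcal C$ is negative and nonincreasing on $I\setminus\{0\}$.*

*Proof.* Put $S=G+\sigma F$. By (2.10),

$$
\dot{\mathcal C}=\dot\beta S^2-2\beta(m-\sigma^2)F\dot F,\qquad\text{where }\dot\beta\le0. \tag{2.14}
$$

Take $(f',g')(0)=(1,-\sigma)$ for the odd solution and $(f,g)(0)=(1,-\sigma)$ for the even one. In both cases, at $x=0$,

$$
S=\dot S=0,\qquad F\ge0,\qquad \dot F\ge0,\qquad \mathcal C=-2\sigma\dot F^2\le0 .
$$

If $\dot F(0)=0$, then $F(0)>0$ and $\ddot S(0)=-\beta(m-\sigma^2)F<0$. Hence $\ddot F=-\beta S>0$ for small $x>0$. So in all cases $F$ and $\dot F$ are positive immediately to the right of $0$.

While they remain positive, (2.14) shows that $\mathcal C$ is nonincreasing, and strictly decreasing near $0$. Thus $\mathcal C<0$. At a first positive zero of $\dot F$ we would have $\mathcal C=\beta S^2\ge0$. Hence there is no such zero. ∎

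## 3 Stability results and discussion

### 3.1 The upper half of the gap

**Theorem 1.** *Let $V=0$, $0<\rho\le\infty$ and $0<\theta\le\pi/2$. The spectrum of (2.2) is*

$$
i\Sigma\cup\{0,\ i\omega_1,\ -i\omega_1\},\qquad 0<\omega_1<1-|\Omega| .
$$

*The points $\pm\omega_1$ are simple zeros of $E$. There are no embedded eigenvalues and no resonances, including at the branch points $\pm(1\pm\Omega)$. In particular, the soliton is spectrally stable.*

*The same conclusions hold in a neighbourhood of each such point in the parameters $(\theta,\varepsilon,\kappa)$. They therefore hold for sufficiently small $|V|$ and for $\theta$ slightly larger than $\pi/2$.*

The main step is to show that no zero can enter $\mathcal D$ through the continuous spectrum.

**Proposition 1.** *If $\kappa=0$, $0<\varepsilon\le1$ and $0<\Omega<1$, then $E$ has no zero on $\Sigma$.*

*Proof.* By symmetry we may take $\omega\ge1-\Omega$. Suppose that $Y\neq0$ is outgoing and is either even or odd. By (2.4), the bracket of two solutions,

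$$
[Y,\tilde Y]=(f_+\tilde f_+'-f_+'\tilde f_+)-(f_-\tilde f_-'-f_-'\tilde f_-),
$$

is independent of $x$. Evaluating at $x=0$ shows that it vanishes for solutions of the same parity. In particular $[\bar Y,Y]=0$.

*Case 1: $\omega>1+\Omega$.* Here $k_+>k_->0$ and $f_\pm=c_\pm e^{ik_\pm x}+o(1)$. From $[\bar Y,Y]=0$ we get

$$
k_+|c_+|^2=k_-|c_-|^2=:J>0 .
$$

For $z\in\mathbb C\setminus\{0\}$, formula (2.13) shows that the real solution $\Re(zY)$ has

$$
\mathcal E(\infty)=2|z|^2J(k_+-k_-)>0 .
$$

So $z\mapsto\Re(zY)$ is injective. The real solutions of a given parity form a two-dimensional real space, so this map is onto that space. By (2.12),

$$
\mathcal E(x)>0\quad\text{for all }x\ge0\text{ and all nonzero real solutions of this parity.}\tag{3.1}
$$

We now construct a solution that violates (3.1).

In the odd case, $\mathcal E(0)=2h_0(0)^2f'(0)g'(0)$ takes negative values.

In the even case, $h_0'(0)=0$. The data $(f,g)(0)=(1,-\sigma(0))$ therefore give $\mathcal E(0)=\beta(m-\sigma^2)F^2$. This contradicts (3.1) unless $m(0)>\sigma(0)^2$, which we now assume.

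The function $\sigma=1+k_-^2/\beta$ exceeds $1$ and is increasing, while $m$ decreases to $1$. Hence there is a unique $x_0>0$ with $m(x_0)=\sigma(x_0)^2$. Put $\sigma_0=\sigma(x_0)$. Let $h$ solve (2.9) with the constant $\sigma_0$, and let it have the same value and derivative as $h_0$ at $x_0$. The quotient $w=h/h_0$ satisfies

$$
(h_0^2w')'=(\sigma_0-\sigma)\,\omega bh_0^2\,w,\qquad w(x_0)=1,\quad w'(x_0)=0 .
$$

Since $\sigma_0>\sigma$ on $[0,x_0)$, backward integration gives $w\ge1$ and $w'\le0$ there. So $h>0$ and $h'\le0$ on $[0,x_0]$.

Lemma 4 now provides an even solution with $\mathcal C(x_0)<0$. At $x_0$ the triples $(h,h',\sigma_0)$ and $(h_0,h_0',\sigma)$ agree, and $m=\sigma_0^2$. Therefore $\mathcal E(x_0)=\mathcal C(x_0)<0$, which contradicts (3.1).

*Case 2: $1-\Omega<\omega\le1+\Omega$.* Here $k_+>0$ and $k_-=i\mu$ with $\mu\ge0$. The identity $[\bar Y,Y]=0$ forces the coefficient of $e^{ik_+x}$ to vanish. After scaling, $Y=e^{-\mu x}(e_2+o(1))$.

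This solution has zero bracket with every bounded solution on $[0,\infty)$. It has nonzero bracket with the remaining solution, which grows like $e^{\mu x}e_2$, or like $xe_2$ if $\mu=0$. Consequently every solution with the parity of $Y$ is bounded, has bounded derivative, and satisfies $f_-'\to0$.

By (2.7), the function $h=h_0e^{-\mu\xi}$ solves (2.9) with $\sigma=1$. It is positive and decreasing. Lemma 4 gives a real solution with the parity of $Y$ for which

$$
\mathcal C=2(hf'-h'f)(hg'-h'g)+\omega bh^2(f+g)^2
$$

stays below a negative constant for $x\ge1$. But if $\mu>0$, boundedness gives $\mathcal C\to0$. If $\mu=0$, then $\mathcal C=2f_+'^2+8\Omega\omega f_+^2+o(1)$. Either way we have a contradiction.

*Case 3: $\omega=1-\Omega$.* Here $L_+=\mathcal L$ and $k_-^2<0$, so $L_-$ is positive definite. We may take $Y$ real, with $f_+\in\mathcal H$ and $f_-\in H^1(\mathbb R)$. Put $c=2\varepsilon\omega\in(0,2)$ and define the quadratic form

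$$
d(w)=\min_{\zeta\in H^1}\Big\{c\int n(w+\zeta)^2+\langle\zeta,L_-\zeta\rangle\Big\},\qquad w\in\mathcal H .
$$

It satisfies $0<d(w)\le c\int nw^2$ for $w\neq0$.

The second equation in (2.4) says that $f_-$ is the minimizer for $w=f_+$. In particular $f_+\ne0$. The first equation says that $f_+$ lies in the kernel of the form $\langle w,\mathcal Lw\rangle-d(w)$.

By (2.8), this form is negative definite on the span of $\cos\gamma$ and $\sin\gamma$. Adjoining $f_+$ gives a three-dimensional space on which it is nonpositive. The min-max principle yields $\tau_2\le c<2$, contradicting Lemma 3. ∎

It remains to count the zeros at one frequency. At the centre of the gap the system decouples for every $\rho$.

**Proposition 2.** *Let $\kappa=0$, $\Omega=0$ and $0<\varepsilon\le1$. Then $E\ne0$ on $\Sigma$. The only zero of $E_e$ in $\mathcal D$ is a double zero at $0$. The only zeros of $E_o$ are simple zeros $\pm\omega_1$ with $0<\omega_1<1$.*

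*Proof.* Now $b=n$ and $k_+=k_-=k$. Put $r=\sqrt{1+4\varepsilon}\in(1,\sqrt5\,]$. Then (2.3) is equivalent to

$$
N(\pm\omega)(rf\pm g)=0,\qquad N(\omega)=H-\omega^2-r\omega n .
$$

Let $w(x,\omega)$ be the solution of $N(\omega)w=0$ asymptotic to $e^{ikx}$ at $+\infty$. Then

$$
E_o=w(0,\omega)\,w(0,-\omega),\qquad E_e=w'(0,\omega)\,w'(0,-\omega),
$$

with the same $k$ in both factors.

For real $|\omega|>1$ we have $\Im(\bar ww')=k\ne0$, so no factor vanishes. At the edges, $N(\pm1)=\mathcal L-(\pm r-1)n$, and Lemma 3 gives

$$
-r-1<\tau_0<\tau_1<r-1<\tau_2. \tag{3.2}
$$

So no factor vanishes there either.

A zero of $w(0,\cdot)$ or $w'(0,\cdot)$ in $\mathcal D$ gives an eigenfunction on $\mathbb R$ with

$$
\omega^2\|w\|^2+r\omega\int n|w|^2-\|Bw\|^2=0 .
$$

This quadratic has positive discriminant, so $\omega\in(-1,1)$. For $-1<\omega<0$ we have $N(\omega)\ge L_-(|\omega|)>0$, so there is no zero. For $0\le\omega<1$, zeros are simple, because

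$$
(w\,\partial_\omega w'-w'\,\partial_\omega w)\big|_{x=0}=\int_0^\infty(2\omega+rn)w^2>0 .
$$

The min-max levels of $N(\omega)$ are continuous and strictly decreasing on $[0,1]$. The operator $N(0)=H$ is nonnegative, with the even kernel $\sqrt n$. By (3.2), $N(1)$ has exactly one negative level of each parity. Thus $w'(0,\cdot)$ vanishes only at $0$, and $w(0,\cdot)$ vanishes exactly once, in $(0,1)$. ∎

*Proof of Theorem 1.* The parameter set $\{0<\theta\le\pi/2,\ 0<\varepsilon\le1,\ \kappa=0\}$ is connected. By Propositions 1 and 2, $E\ne0$ on $\Sigma$ throughout this set. Lemma 2 then shows that $E_e$ and $E_o$ each have exactly two zeros in $\mathcal D$.

By property 4, both zeros of $E_e$ are at the origin, and neither zero of $E_o$ is. By property 2, the zeros of $E_o$ are $\pm\omega_1$ with $\omega_1^2$ real. The number $\omega_1^2$ is continuous in the parameters, never vanishes, and is positive at $\Omega=0$. Hence $\omega_1$ is always real.

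For nearby $(\theta,\varepsilon,\kappa)$, Lemma 2 gives four zeros of $E$ in $\mathcal D$ and none on $\Sigma$. Two remain at the origin by property 3. The simple zeros near $\pm\omega_1$ remain real by property 2. ∎

### 3.2 The oscillatory instability

For negative frequencies write $a=-\Omega$, and define the increasing function

$$
\eta(a)=\sqrt{\frac a{1+a}}+\frac a{1-a},\qquad 0<a<1 .
$$

**Theorem 2.** *Let $V=0$ and $0<\rho\le\infty$. There are $a_H>0$ with $\eta(a_H)<\varepsilon$, and $\omega_H\in(0,1-a_H)$, with the following properties. At $\Omega=-a_H$, the point $\omega_H$ is a multiple zero of $E$. For every $\Omega<-a_H$ sufficiently close to $-a_H$, problem (2.2) has a quartet of eigenvalues $\pm\lambda,\pm\bar\lambda$ with $\Re\lambda>0$, and $\lambda\to i\omega_H$ as $\Omega\uparrow-a_H$.*

Since $\eta(a)\ge\sqrt a$ and $\eta(1/3)=1$, we have $a_H<\min(\varepsilon^2,1/3)$. For the Kerr value $\rho=1/2$, the inequality $\eta(1/14)>1/3$ gives $a_H<1/14$.

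For the proof, let $0<\omega\le1-a$ and $\mu_\pm=\sqrt{1-(\omega\mp a)^2}$. Consider $L_\pm$ on $(0,\infty)$ with a Dirichlet condition at $0$. Lemma 3 and (2.5) give $L_\pm\ge\mu_\pm^2$. The number $\mu_+$ is always positive, while $\mu_-$ vanishes at the edge $\omega=1-a$.

Let $R_\pm$ be the Green operators of $L_\pm$. By (2.7), the kernel of $R_-$ is

$$
R_-(x,t)=h_0(x)h_0(t)\,e^{-\mu_-\xi_>}\,\frac{\sinh\mu_-\xi_<}{\mu_-}, \tag{3.3}
$$

where $\xi_<$ and $\xi_>$ are the smaller and larger of $\xi(x)$ and $\xi(t)$. At the edge we use the limit $h_0(x)h_0(t)\xi_<$. The Birman–Schwinger operator

$$
\mathcal M(\omega,a)=2\omega\sqrt n\,(R_+-R_-)\sqrt n
$$

is compact and self-adjoint. It is norm continuous in $(\omega,a)$ up to the edge, by dominated convergence in (3.3). For $\omega<1-a$, equation (2.4) shows that

$$
E_o(\omega)=0\iff 1/\varepsilon\text{ is an eigenvalue of }\mathcal M, \tag{3.4}
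$$

the eigenvector being $\sqrt n f$. Let $\nu(\omega,a)\ge0$ be the top of the spectrum of $\mathcal M$.

**Lemma 5.** *We have $\nu(\omega,a)<1/\eta(a)$. Moreover $\nu\to0$ as $\omega\to0$, locally uniformly in $a$.*

*Proof.* By (2.5) and (2.8), the positive function $w=e^{-\mu_+x}\sin\gamma$ satisfies

$$
L_+w=n(\mu_+\cot\gamma+1+a-\omega)w .
$$

The ground state representation gives $L_+\ge n(\mu_+\cot\gamma+1+a-\omega)$ in the sense of forms. Also $\cot\gamma>\cot(\theta/2)=\sqrt{(1-a)/(1+a)}$. Applying these inequalities to the lowest eigenfunction of $L_+w=\tau nw$, and using $R_-\ge0$, we get

$$
\nu\le2\omega\|\sqrt nR_+\sqrt n\|<\frac{2\omega}{\mu_+\cot(\theta/2)+1+a-\omega}.
$$

The right side tends to zero with $\omega$. It increases with $\omega$, because $(\mu_+/\omega)^2=s^2/\omega^2+2a/\omega-1$. At $\omega=1-a$ it equals $1/\eta(a)$. ∎

Thus $\nu^*(a)=\max_{0<\omega\le1-a}\nu(\omega,a)$ is well defined and continuous. The next lemma shows that the relevant maximum is not attained at the edge.

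**Lemma 6.** *If $0<a\le1/3$ and $0<\varepsilon\le1$, the equalities $\nu(1-a,a)=\nu^*(a)=1/\varepsilon$ cannot both hold.*

*Proof.* Suppose that they do. Let $\sqrt nf$ be a real normalized eigenvector at $\omega_0=1-a$. As $\omega\uparrow\omega_0$ we have $\omega_0-\omega=O(\mu_-^2)$ and

$$
e^{-\mu_-\xi_>}\frac{\sinh\mu_-\xi_<}{\mu_-}=\xi_<-\mu_-\xi_<\xi_>+O(\mu_-^2\xi_>^3).
$$

The operator $R_+$ is smooth in $\omega$ near $\omega_0$. Hence

$$
\langle\sqrt nf,\mathcal M(\omega,a)\sqrt nf\rangle=\frac1\varepsilon+2\omega_0\mu_-\Big(\int_0^\infty nfh_0\xi\Big)^2+O(\mu_-^2).
$$

The left side is at most $1/\varepsilon$, so the integral vanishes.

Now fix $\omega=\omega_0$ and put $f_\pm=\pm2\varepsilon\omega R_\pm(nf)$. These functions solve (2.4), with $f=f_++f_-$ and $f(0)=0$. The vanishing integral gives

$$
f_-(x)=2\varepsilon\omega\,h_0(x)\int_x^\infty\big(\xi(t)-\xi(x)\big)h_0(t)n(t)f(t)\,dt. \tag{3.5}
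$$

So both components decay. By the asymptotics of Section 2.3, $f=O(e^{-\mu x})$, where $\mu=\mu_+=2\sqrt{a(1-a)}$. We will show that $f(0)\neq0$.

Let $\delta=\arcsin\sqrt a$ and $\phi=e^{-\mu x}\sin(\gamma+\delta)$. By (2.8), $L_+\phi=0$. Since $a\le1/3$, we have $\theta/2+\delta\le\pi/2$, and so

$$
\sqrt a\,e^{-\mu x}\le\phi\le e^{-\mu x}. \tag{3.6}
$$

Equations (2.4) and (2.5) give $L_+f=-2\omega bf_-$. The bounded function $z=f/\phi$ therefore satisfies

$$
z(x)=z_\infty+\int_x^\infty2\omega\, b(t)f_-(t)\phi(t)\Big(\int_x^t\phi^{-2}\Big)dt \tag{3.7}
$$

for a constant $z_\infty$.

Let $x_b>0$ be the zero of $b$, and let $Z=\sup_{x\ge x_b}|z|$. For $t\ge x\ge x_b$ we have $\sin2\gamma(t)\ge s$, and hence

$$
n(t)\le2ae^{-2s(t-x_b)},\qquad 2\omega|b(t)|\le\mu^2,\qquad
h_0(x)h_0(t)\big(\xi(t)-\xi(x)\big)\le\frac{t-x}{\sqrt{1-a}} .
$$

Insert these bounds in (3.5) and use $s^2=1-a^2\ge\sqrt{1-a}$. For $x\ge x_b$ this gives

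$$
|f_-(x)|\le\frac{4a\sqrt{1-a}}{(2s+\mu)^2}\,Z\,e^{-2s(x-x_b)-\mu x}\le aZ\,e^{-2s(x-x_b)-\mu x}.
$$

By (3.6), $\int_0^t\phi^{-2}\le e^{2\mu t}/(2\mu a)$. So, for every $x\ge0$, the part of the integral in (3.7) with $t\ge x_b$ has modulus at most

$$
\frac{\mu Z}{4s}=\frac Z2\sqrt{\frac a{1+a}}\le\frac Z4 .
$$

It follows that $Z\le\frac43|z_\infty|$. If $z_\infty=0$, the solution vanishes for $x\ge x_b$, and hence everywhere. We may therefore rescale so that $z_\infty=1$. Then $z\ge2/3$ on $[x_b,\infty)$.

Now let $x<x_b$. As long as $f>0$ on $(x,\infty)$, formula (3.5) gives $f_->0$ there. Since $b>0$ on $(x,x_b)$, the remaining part of the integral in (3.7) is positive, and $z(x)\ge2/3$. By continuity $z(0)\ge2/3$, which contradicts $f(0)=0$. ∎

*Proof of Theorem 2.* For small $a>0$, the simple real zero of $E_o$ found in Theorem 1 persists. By (3.4), $\nu^*(a)\ge1/\varepsilon$ for these $a$. By Lemma 5, $\nu^*(a)<1/\varepsilon$ whenever $\eta(a)\ge\varepsilon$. Let $a_H$ be the largest $a$ with $\nu^*(a)\ge1/\varepsilon$. Then $\nu^*(a_H)=1/\varepsilon$ and $\eta(a_H)<\varepsilon$, so $a_H<1/3$.

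By Lemma 6, the maximum is attained at some $\omega_H\in(0,1-a_H)$. This point is a zero of $E_o$. For $a$ slightly larger than $a_H$, Rouché's theorem gives zeros of $E_o$ near $\omega_H$ with the same total multiplicity. None of them is real, by (3.4) and $\nu^*(a)<1/\varepsilon$. They occur in conjugate pairs, so $\omega_H$ is a multiple zero. Lemma 1 and property 2 give the quartet of eigenvalues. ∎

### 3.3 Discussion

For standing waves, Theorem 1 proves the stability and the single internal mode observed in [4, 9], over the whole range $0\le\Omega<1$ and for all $\rho>0$. Since $a_H<\varepsilon^2\to0$ as $\rho\to0$, Theorem 2 shows that this range cannot be extended uniformly in $\rho$. The onset $\Omega\approx-0.18$ computed in [9] for the model without cross-phase modulation lies in our interval $(-1/3,0)$.

The proof also explains why the two halves of the gap differ. A resonance in the overlap of the two branches must satisfy $k_+|c_+|^2=k_-|c_-|^2$. When $\Omega>0$, this balance makes $\mathcal E$ positive at infinity, which is incompatible with its monotonicity. When $\Omega<0$ the sign is reversed. It is in this range that Derks & Gottwald [11] saw a secondary instability emerge from inside the continuous spectrum.

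In [9, 11] the primary instability is described as starting when the internal mode meets the continuous spectrum. Lemma 6 shows that, for $V=0$, the bifurcation of Theorem 2 takes place at a positive distance from the edge. The underlying resonance mechanism is the one identified in [4].

Several questions remain open. We have not proved stability on the whole interval $-a_H\le\Omega<0$, nor that the instability persists down to $\Omega=-1$. The reduction (2.3) holds for every velocity, but the monotonicity argument uses $\kappa=0$. Moving solitons are therefore covered only for sufficiently small $|V|$, and we make no claim for the value $V=0.9$ used in [11]. Finally, our results are spectral and do not address nonlinear stability.
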